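\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}

\title{The Tur\'an exponent of non-uniform and rainbow subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Seiver proved that a graph obtained by replacing edges with paths of even lengths, all at least $k$, has Tur\'an number $O(n^{1+16/k})$. Conlon and Lee conjectured, and Janzer proved, that the exponent is at most $1+1/k$ when all the paths have the same even length $k$. We prove the bound $O(n^{1+1/k})$ for every bipartite subdivision of a multigraph whose paths have length at least $k$, with no other condition on the lengths or their parities. This exponent is best possible for every $k$, and the implied constant is polynomial in the order of the subdivision. We also obtain the same exponent for the rainbow Tur\'an number when all the lengths are even or $k$ is odd.
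\end{abstract}

\section{Introduction}
A central task of extremal graph theory is to estimate the \emph{Tur\'an number} $\ex(n,H)$, the largest number of edges in an $n$-vertex graph with no copy of $H$. For bipartite $H$, even its order of magnitude is rarely known. Two classical results concern graphs made of long paths. Bondy and Simonovits~\cite{BS} proved that $\ex(n,C_{2k})=O(n^{1+1/k})$. Faudree and Simonovits~\cite{FS} proved the same bound for the \emph{theta graph} $\theta_{k,t}$, which consists of $t$ internally disjoint paths of length $k$ with common ends. Conlon~\cite{Conlon} showed that for every $k\ge2$ there is $t_0(k)$ such that
\begin{equation}\label{eq:conlon}
\ex(n,\theta_{k,t})=\Omega(n^{1+1/k})\qquad\text{for all }t\ge t_0(k).
\end{equation}

A \emph{subdivision} of a loopless multigraph $F$ with at least one edge is obtained by replacing the edges of $F$ with internally disjoint paths. We call these paths the \emph{threads}, and the vertices of $F$ the \emph{branch vertices}. A subdivision is \emph{$k$-long} if every thread has at least $k$ edges. Kostochka and Pyber~\cite{KP} showed that $n^{1+\eps}$ edges force some subdivision of $K_t$ of bounded order. Jiang and Seiver found a subdivision in which the length of each thread is prescribed.

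\begin{theorem}[Jiang and Seiver~\cite{JS}]\label{thm:JS}
Let $H$ be a $k$-long subdivision of a graph in which every thread has even length. Then $\ex(n,H)=O(n^{1+16/k})$.
\end{theorem}

Later work concentrated on uniform subdivisions, in which all threads have the same length $k$. Conlon and Lee~\cite{CL} conjectured that, for even $k$, the uniform subdivision of any multigraph has Tur\'an number $O(n^{1+1/k})$. Conlon, Janzer and Lee~\cite{CJL} proved this for subdivisions of simple bipartite graphs, and Janzer~\cite{JanzerLong} proved it in general. For unequal lengths, sharp exponents are known for particular families, such as generalized theta graphs~\cite{LY} and certain subdivisions of complete bipartite graphs~\cite{CJL,JQ}. These results leave the following problem, which asks for the best form of Theorem~\ref{thm:JS}.

\begin{problem}\label{prob:main}
What is the smallest $\alpha=\alpha(k)$ such that $\ex(n,H)=O(n^{1+\alpha})$ for every bipartite $k$-long subdivision $H$?
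\end{problem}

Bipartiteness is clearly necessary here. It is weaker than the parity condition in Theorem~\ref{thm:JS}, since it allows odd threads between branch vertices in opposite vertex classes. Our first result, together with~\eqref{eq:conlon}, shows that the answer is $1/k$.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is a constant $C_k$ such that every bipartite $k$-long subdivision $H$ on $h$ vertices satisfies
\[
\ex(n,H)\le C_k\,h^{50}\,n^{1+1/k}\qquad\text{for all }n.
\]
\end{theorem}

We have not optimized the power of $h$. As it is an absolute constant, a graph with $n^{1+1/k+\eps}$ edges contains all bipartite $k$-long subdivisions on up to $\Omega_k(n^{\eps/50})$ vertices. Combining Theorem~\ref{thm:main} with~\eqref{eq:conlon} also determines the order of the Tur\'an number for a large class of graphs.

\begin{cor}
If a bipartite $k$-long subdivision $H$ contains $\theta_{k,t_0(k)}$, then $\ex(n,H)=\Theta(n^{1+1/k})$.
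\end{cor}

The upper bound can be stated without reference to subdivisions.

\begin{cor}\label{cor:distance}
Let $k\ge2$ and let $H$ be a bipartite graph of girth at least $2k$ in which any two vertices of degree at least three are at distance at least $k$. Then $\ex(n,H)=O(n^{1+1/k})$.
\end{cor}

\begin{proof}
Attach a path of length $k$ to each vertex of degree at most one. Take as branch vertices all vertices of degree other than two in the new graph. A cycle containing at most one of them has length at least $2k$, so we can split it into two threads of length at least $k$ by declaring one or two more branch vertices. Thus $H$ is a subgraph of a bipartite $k$-long subdivision, and Theorem~\ref{thm:main} applies.
\end{proof}

For $k=2$, this says that a bipartite graph with no two adjacent vertices of degree at least three has Tur\'an number $O(n^{3/2})$. The case in which all such vertices lie in one vertex class is due to F\"uredi~\cite{Furedi}; see also Alon, Krivelevich and Sudakov~\cite{AKS}.

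\medskip

Our next result concerns edge-coloured graphs. A subgraph is \emph{rainbow} if its edges have distinct colours. The \emph{rainbow Tur\'an number} $\ex^*(n,H)$, introduced by Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV}, is the largest number of edges in a properly edge-coloured $n$-vertex graph with no rainbow copy of $H$. Clearly $\ex^*(n,H)\ge\ex(n,H)$. Janzer~\cite{JanzerRainbow} proved that $\ex^*(n,\theta_{k,t})=O(n^{1+1/k})$. Jiang, Methuku and Yepremyan~\cite{JMY} found rainbow subdivisions of $K_t$ with threads of length at most $k$ in graphs with $n^{1+O(1/k)}$ edges; see also Tomon~\cite{Tomon}. We obtain the exponent $1+1/k$, with prescribed lengths and for all multigraphs.

\begin{theorem}\label{thm:rainbow}
For every $k\ge2$ there is a constant $C_k$ with the following property. Let $H$ be a bipartite $k$-long subdivision on $h$ vertices, and suppose that $k$ is odd or that all threads of $H$ have even length. Then
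\[
\ex^*(n,H)\le C_k\,h^{10}\,n^{1+1/k}\qquad\text{for all }n.
\]
\end{theorem}

In particular, the conjecture of Conlon and Lee holds for rainbow Tur\'an numbers. When $k$ is even and some thread is odd, Theorem~\ref{thm:rainbow} gives only the exponent $1+1/(k-1)$. We return to this case in Section~\ref{sec:concluding}.

The proof of Theorem~\ref{thm:rainbow} starts from a lemma of Janzer~\cite{JanzerRainbow}, which implies that opposite vertices of a random closed walk of length $2k$ are usually joined by many disjoint rainbow paths. We sample many walks of length $k$ with the same two ends. Any two of them form a random closed walk, and on that closed walk their \emph{midpoints} are opposite as well. The midpoints can therefore serve as branch vertices. For Theorem~\ref{thm:main} with $k$ even, we need branch vertices of both parities. We then either use shorter closed walks or, if there are few of those, take the branch vertices from a random tree.

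\medskip

\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the notation and some basic lemmas. In Section~\ref{subsec:lengthen} we show how to obtain paths of all larger lengths from paths of one length. Theorem~\ref{thm:rainbow} is proved in Section~\ref{subsec:theta} and Theorem~\ref{thm:main} in Section~\ref{subsec:tree}. We close with open questions in Section~\ref{sec:concluding}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $G$ is a graph with $n$ vertices, minimum degree $\delta\ge1$ and maximum degree $\Delta$. We write $w_\ell(x,y)$ for the number of walks of length $\ell$ from $x$ to $y$, and
\[
c_j=\sum_{x,y\in V(G)}w_j(x,y)^2
\]
for the number of closed walks $x_0x_1\dots x_{2j}$, where $x_{2j}=x_0$. Thus $c_0=n$ and $c_1=2e(G)$.

We use Jiang and Seiver's version of a regularization lemma of Erd\H{o}s and Simonovits~\cite{ES}.

\begin{lemma}[\cite{JS}]\label{lem:JS}
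For every $0<\alpha<1$ there are $K_0$ and $N_0$ such that the following holds for all $c\ge1$ and $N\ge N_0$. Every $N$-vertex graph with at least $cN^{1+\alpha}$ edges has a non-empty subgraph $G$ with $\Delta\le K_0\delta$ and $e(G)\ge\frac{2c}{5}n^{1+\alpha}$.
\end{lemma}

Take $\alpha=1/k$ and $K=\max\{2K_0,N_0\}$. No graph on $N<N_0$ vertices has $KN^{1+1/k}$ edges, so we obtain the following form.

\begin{cor}\label{cor:regular}
For every $k\ge2$ there is $K\ge1$ such that, for all $D\ge1$ and all $N$, every $N$-vertex graph with at least $KDN^{1+1/k}$ edges has a subgraph $G$ with $\delta\ge Dn^{1/k}$ and $\Delta\le K\delta$.
\end{cor}

The next lemma is standard.

\begin{lemma}\label{lem:ratio}
The ratio $c_j/c_{j-1}$ is non-decreasing in $j\ge1$, and $c_k/c_{k-1}\ge\delta^2n^{-1/k}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We have $c_j=\sum_i\lambda_i^{2j}$, where the $\lambda_i$ are the adjacency eigenvalues of $G$. The Cauchy--Schwarz inequality gives $c_j^2\le c_{j-1}c_{j+1}$, which is the first claim. The largest eigenvalue is at least $\delta$, so $(c_k/c_{k-1})^k\ge c_k/c_0\ge\delta^{2k}/n$.
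\end{proof}

The following lemma is due to Janzer~\cite{JanzerRainbow}, up to the value of the constant. We include a proof for completeness.

\begin{lemma}[\cite{JanzerRainbow}]\label{lem:janzer}
Let $j\ge2$ and let $G$ be properly edge-coloured. Then at most $(2j)^{3/2}(\Delta c_{j-1}c_j)^{1/2}$ closed walks of length $2j$ are not rainbow cycles.
\end{lemma}

\begin{proof}
Say that a walk $P$ of length $j$ starting at $v$ \emph{clashes} with a neighbour $u$ of $v$ if $u$ lies on $P$ or the colour of $uv$ appears on $P$. Each such walk clashes with at most $2j$ neighbours of $v$. Let $f(u,v,z)$ be the number of walks of length $j$ from $v$ to $z$ that clash with $u$. Then $f(u,v,z)\le w_j(v,z)$ and $\sum_u f(u,v,z)\le2j\,w_j(v,z)$.

A closed walk that is not a rainbow cycle repeats a vertex or a colour at two positions whose cyclic distance is at most $j$. So it has a rotation in which $x_1\dots x_{j+1}$ clashes with $x_0$. Summing over all triples $(u,v,z)$ with $uv\in E(G)$, we find that the number of such closed walks is at most
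\begin{align*}
2j\sum f(u,v,z)\,w_{j-1}(z,u)
&\le 2j\Big(\sum f(u,v,z)^2\Big)^{1/2}\Big(\sum w_{j-1}(z,u)^2\Big)^{1/2}\\
&\le 2j\,(2j\,c_j)^{1/2}(\Delta c_{j-1})^{1/2}.\qedhere
\end{align*}
\end{proof}

For the rest of the paper, $h$ is the number of vertices of the subdivision that we wish to find, and
\[
T=2^{10}h^{10}.
\]
Let $Z$ be a set whose elements are vertices and colours. A path \emph{avoids} $Z$ if none of its internal vertices and none of its colours belongs to $Z$.

\begin{defn}
Let $G$ be properly edge-coloured. A pair of vertices $(x,y)$ is \emph{$(\ell,s)$-linked} if $x\ne y$ and, for every set $Z$ with $|Z|\le s$, some rainbow path of length $\ell$ from $x$ to $y$ avoids $Z$. The pair is \emph{$\ell$-flexible} if $x\neq y$ and it is $(\ell',3h)$-linked for every $\ell'\in\{\ell,\ell+2,\ell+4,\dots\}$ with $\ell'\le h$.
\end{defn}

Both properties are symmetric in $x$ and $y$. They reduce the embedding problem to the choice of branch vertices.

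\begin{lemma}\label{lem:greedy}
Let $H$ be a $2$-long subdivision on $h$ vertices, and let $\varphi$ be an injection from its branch vertices to a properly edge-coloured graph $G$. Suppose that $(\varphi(u),\varphi(v))$ is $(\ell,3h)$-linked whenever $u$ and $v$ are the ends of a thread of length $\ell$. Then $G$ contains a rainbow copy of $H$.
\end{lemma}

\begin{proof}
A thread of length $\ell\ge2$ has at least $\ell/2$ internal vertices, so $e(H)\le2h$. Embed the threads one at a time. At each step, avoid the images of all branch vertices and all the vertices and colours used so far. These number at most $3h$.
\end{proof}

\section{Proofs of main results}

\subsection{Lengthening paths}\label{subsec:lengthen}
We lengthen a path by moving one of its ends back and forth, as in~\cite{CJL,JanzerKst}. For this we need an edge at that end, neither vertex of which can be guessed from the other and from the far end of the path. Guessing functions are used to express such conditions also by Liu and Dai~\cite{LD}.

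\begin{defn}
A random triple $(x,y,u)$ of vertices, in which $yu$ is always an edge of $G$, is \emph{$\eps$-spread} if every function $\phi:V(G)^2\to V(G)$ satisfies
\[
\Prob\big(u=\phi(x,y)\big)\le\eps\qquad\text{and}\qquad\Prob\big(y=\phi(x,u)\big)\le\eps.
\]
\end{defn}

By the union bound, $u$ then lies in a list of at most $s$ vertices determined by $(x,y)$ with probability at most $s\eps$. The same holds with $y$ and $u$ interchanged.

\begin{lemma}\label{lem:lengthen}
Let $(x,y,u)$ be an $\eps$-spread triple in a properly edge-coloured graph. Suppose that $(x,y)$ is $(j,5h)$-linked with probability at least $1-\eta$. Then, with probability at least $1-\eta-6h^2\eps$, the pair $(x,y)$ is $j$-flexible and the pair $(x,u)$ is $(j+1)$-flexible.
\end{lemma}

\begin{proof}
We start with a deterministic observation. Suppose that $a\ne b$ and that $b$ has more than $s$ neighbours $z$ for which $(a,z)$ is $(\ell,s+2)$-linked. We claim that $(a,b)$ is $(\ell+1,s)$-linked. Indeed, let $|Z|\le s$. Since the colouring is proper, one of these neighbours $z$ is such that neither $z$ nor the colour of $zb$ belongs to $Z$. Take a rainbow path of length $\ell$ from $a$ to $z$ that avoids $Z$, the vertex $b$ and the colour of $zb$. Adding the edge $zb$ gives the required path.

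For $0\le i\le h$, put $z_i=y$ if $i$ is even and $z_i=u$ if $i$ is odd. Let $E_i$ be the event that $(x,z_i)$ is $(j+i,5h-2i)$-linked. Suppose that $i<h$, that $E_i$ holds and that $E_{i+1}$ fails. By the observation, either $z_{i+1}=x$, or the set
\[
\{z\in N(z_{i+1}):(x,z)\text{ is }(j+i,5h-2i)\text{-linked}\}
\]
has at most $5h$ elements. The first alternative has probability at most $\eps$. In the second, $z_i$ lies in a list of at most $5h$ vertices determined by $(x,z_{i+1})$, which has probability at most $5h\eps$. Hence $\Prob(E_i\setminus E_{i+1})\le6h\eps$.

It follows that $E_0,\dots,E_h$ all hold with probability at least $1-\eta-6h^2\eps$. Since $5h-2i\ge3h$ for $i\le h$, both pairs are then flexible as claimed.
\end{proof}

\subsection{Midpoints of a random theta graph}\label{subsec:theta}
We first apply Lemma~\ref{lem:lengthen} to a random closed walk.

\begin{lemma}\label{lem:closed}
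Let $G$ be properly edge-coloured, let $2\le j\le h$, and put $\eps=(\Delta c_{j-1}/c_j)^{1/2}$. Let $x_0x_1\dots x_{2j}$ be a uniformly random closed walk. With probability at least $1-24h^3\eps$, the pair $(x_0,x_j)$ is $j$-flexible and the pair $(x_0,x_{j-1})$ is $(j+1)$-flexible.
\end{lemma}

\begin{proof}
We claim that $(x_0,x_j,x_{j-1})$ is $\eps$-spread. It equals a given triple $(x,y,u)$ with $yu\in E(G)$ with probability $w_j(x,y)w_{j-1}(x,u)/c_j$. So it lies in a set $\mathcal S$ of such triples with probability at most
\begin{equation}\label{eq:CS}
\frac1{c_j}\Big(\sum_{(x,y,u)\in\mathcal S}w_j(x,y)^2\Big)^{1/2}\Big(\sum_{(x,y,u)\in\mathcal S}w_{j-1}(x,u)^2\Big)^{1/2}.
\end{equation}
If $\mathcal S$ is defined by $u=\phi(x,y)$, then each pair $(x,y)$ occurs in it at most once and each pair $(x,u)$ at most $\Delta$ times. If $\mathcal S$ is defined by $y=\phi(x,u)$, these two multiplicities are interchanged. In both cases~\eqref{eq:CS} is at most $(\Delta c_jc_{j-1})^{1/2}/c_j=\eps$, which proves the claim.

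Next, condition on $(x_0,x_j)=(x,y)$, where $(x,y)$ is not $(j,5h)$-linked. The two halves of the closed walk are then independent uniformly random walks of length $j$ from $x$ to $y$. If $x=y$, the closed walk is not a cycle. Otherwise there is a set $Z$ with $|Z|\le5h$ that no rainbow path of length $j$ from $x$ to $y$ avoids. Label each such path by an element of $Z$ that it uses as an internal vertex or as a colour, and give one further label to all the other walks. The two halves have the same label with probability at least $1/(5h+1)$, and in that event they do not form a rainbow cycle.

By Lemma~\ref{lem:janzer}, the closed walk fails to be a rainbow cycle with probability at most $(2j)^{3/2}\eps$. Therefore $(x_0,x_j)$ fails to be $(j,5h)$-linked with probability at most
\[
(5h+1)(2j)^{3/2}\eps\le18h^3\eps.
\]
Lemma~\ref{lem:lengthen} now gives the result.
\end{proof}

The main step is the following proposition. It places each branch vertex near the middle of its own walk.

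\begin{prop}\label{prop:theta}
Let $j\ge2$ and let $H$ be a bipartite $j$-long subdivision on $h$ vertices. Suppose that $j$ is odd or that all threads of $H$ have even length. If $G$ is properly edge-coloured and $c_j\ge T\Delta c_{j-1}$, then $G$ contains a rainbow copy of $H$.
\end{prop}

\begin{proof}
Let $A$ and $B$ be the vertex classes of $H$. For a branch vertex $v$, put $a_v=\lfloor j/2\rfloor$ if $v\in A$ and $a_v=\lceil j/2\rceil$ if $v\in B$.

Choose a pair $(x,y)$ with probability $w_j(x,y)^2/c_j$. Given this pair, choose a uniformly random walk $P_v$ of length $j$ from $x$ to $y$, independently for each branch vertex $v$. Let $\varphi(v)$ be the vertex reached by $P_v$ after $a_v$ steps.

Fix distinct branch vertices $u$ and $v$. Following $P_u$ and then the reverse of $P_v$ gives a uniformly random closed walk of length $2j$. The vertices $\varphi(u)$ and $\varphi(v)$ occupy positions $a_u$ and $2j-a_v$ on it, and the difference of these positions is $j-1$, $j$ or $j+1$. The uniform distribution on closed walks is invariant under rotation and reversal. Hence, in the notation of Lemma~\ref{lem:closed}, the pair $(\varphi(u),\varphi(v))$ is distributed as $(x_0,x_j)$ if $a_u+a_v=j$, and as $(x_0,x_{j-1})$ otherwise.

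We have $j\le h$ and $\eps\le T^{-1/2}=1/(32h^5)$. There are fewer than $h^2$ pairs of branch vertices, and $h^2\cdot24h^3\eps<1$. So there is an outcome in which, for all $u\ne v$, the pair $(\varphi(u),\varphi(v))$ is $j$-flexible if $a_u+a_v=j$ and $(j+1)$-flexible otherwise. In particular, $\varphi$ is injective.

Consider a thread of length $\ell$ with ends $u$ and $v$, so that $j\le\ell\le h$. If $j$ is even, then $\ell$ is even and $a_u+a_v=j$. If $j$ and $\ell$ are odd, then $u$ and $v$ lie in different classes, and again $a_u+a_v=j$. If $j$ is odd and $\ell$ is even, then $\ell\ge j+1$ and $u,v$ lie in the same class, so $a_u+a_v\ne j$. In each case $(\varphi(u),\varphi(v))$ is $(\ell,3h)$-linked, and Lemma~\ref{lem:greedy} applies.
\end{proof}

Theorem~\ref{thm:rainbow} follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
Let $K$ be given by Corollary~\ref{cor:regular}. A properly edge-coloured $N$-vertex graph with at least $K^2TN^{1+1/k}$ edges has a subgraph $G$ with $\delta\ge KTn^{1/k}$ and $\Delta\le K\delta$. By Lemma~\ref{lem:ratio},
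\[
c_k/c_{k-1}\ge\delta^2n^{-1/k}\ge KT\delta\ge T\Delta.
\]
Proposition~\ref{prop:theta} with $j=k$ gives a rainbow copy of $H$. Thus we may take $C_k=2^{10}K^2$.
\end{proof}

\subsection{Graphs with few short closed walks}\label{subsec:tree}
It remains to deal with even $k$ when there are too few closed walks to apply Proposition~\ref{prop:theta} with $j=k-1$. We consider graphs $G$ that satisfy, for some $K\ge1$,
\begin{equation}\label{eq:light}
\Delta\le K\delta,\qquad\delta\ge(KT)^5n^{1/k},\qquad c_i\le n(T\Delta)^i\quad\text{for }1\le i\le k-1.
\end{equation}
In such a graph, the walks of length $k$ between two typical vertices do not concentrate on any one internal vertex. For $1\le i\le k-1$, put
\[
m_i(x,y)=\max_{v\in V(G)}w_i(x,v)\,w_{k-i}(v,y).
\]

\begin{lemma}\label{lem:bottleneck}
Let $k\ge2$ and suppose that~\eqref{eq:light} holds. Then $\sum_{x,y}m_i(x,y)\le n\delta^k/(KT)$ for every $1\le i\le k-1$.
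\end{lemma}

\begin{proof}
Let $\phi(x,y)$ be a vertex attaining the maximum in $m_i(x,y)$. The sum counts the walks $x_0\dots x_k$ with $x_i=\phi(x_0,x_k)$. Put $M=(KT)^{k+1}$. Since $5k\ge3(k+1)$, we have $\Delta^k\ge M^3n$.

At most $n^2M^2\le n\Delta^k/M$ of these walks satisfy both $w_i(x_0,x_i)\le M$ and $w_{k-i}(x_i,x_k)\le M$. The number of walks of length $i$ whose ends satisfy $w_i>M$ is at most $c_i/M$. Hence the number of walks of length $k$ with $w_i(x_0,x_i)>M$ is at most
\[
c_i\Delta^{k-i}/M\le T^{k-1}n\Delta^k/M.
\]
The same bound holds for those with $w_{k-i}(x_i,x_k)>M$. In total,
\[
\sum_{x,y}m_i(x,y)\le\frac{3T^{k-1}n\Delta^k}{M}\le\frac{3n\delta^k}{KT^2}\le\frac{n\delta^k}{KT}.\qedhere
\]
\end{proof}

We now replace the random closed walk by the \emph{stationary random walk} $x_0x_1x_2\dots$. Here $x_0$ is chosen with probability proportional to its degree, and each later vertex is a uniformly random neighbour of the previous one. Any given walk of length $\ell\ge1$ is traced with probability at most
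\begin{equation}\label{eq:atom}
\frac1{2e(G)\,\delta^{\ell-1}}\le\frac1{n\delta^\ell}.
\end{equation}

\begin{lemma}\label{lem:open}
Let $2\le k<h$, suppose that~\eqref{eq:light} holds, and give every edge of $G$ its own colour. With probability at least $1-17h^2/T$, the pair $(x_0,x_k)$ on the stationary random walk is $k$-flexible and the pair $(x_0,x_{k+1})$ is $(k+1)$-flexible.
\end{lemma}

\begin{proof}
We first show that $(x_0,x_k,x_{k+1})$ is $(1/T)$-spread. For any function $\phi$, the probability that $x_{k+1}=\phi(x_0,x_k)$ is at most $1/\delta\le1/T$. Given $x_0$, $x_1$ and $x_{k+1}$, at most $m_{k-1}(x_1,x_{k+1})$ walks satisfy $x_k=\phi(x_0,x_{k+1})$. For each $x_1$ there are at most $\Delta$ choices of $x_0$. So Lemma~\ref{lem:bottleneck} and~\eqref{eq:atom} give
\[
\Prob\big(x_k=\phi(x_0,x_{k+1})\big)\le\frac{\Delta}{n\delta^{k+1}}\cdot\frac{n\delta^k}{KT}\le\frac1T.
\]

Now let $x\ne y$ be vertices such that $(x,y)$ is not $(k,5h)$-linked, and let $Z$ be a set witnessing this. Replace each colour in $Z$ by the two ends of the edge of that colour. Every edge of a path of length $k\ge2$ contains an internal vertex of the path. We therefore obtain a set $Z(x,y)$ of at most $10h$ vertices that contains an internal vertex of every path of length $k$ from $x$ to $y$.

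It follows that if $(x_0,x_k)$ is not $(k,5h)$-linked, then either $x_0\dots x_k$ is not a path, or $x_i\in Z(x_0,x_k)$ for some $1\le i\le k-1$. The first alternative has probability at most $\binom{k+1}2/\delta\le h^2/T$. By Lemma~\ref{lem:bottleneck} and~\eqref{eq:atom}, we have $\Prob(x_i=\phi(x_0,x_k))\le1/T$ for every $\phi$ and every such $i$. So the second alternative has probability at most $10h(k-1)/T\le10h^2/T$. Lemma~\ref{lem:lengthen} with $\eta=11h^2/T$ and $\eps=1/T$ completes the proof.
\end{proof}

To place the branch vertices we use a random walk indexed by a tree; see, for example,~\cite{CKLL}.

\begin{prop}\label{prop:tree}
Let $k\ge2$ be even and let $H$ be a bipartite $k$-long subdivision on $h$ vertices. If $G$ satisfies~\eqref{eq:light}, then $G$ contains $H$.
\end{prop}

\begin{proof}
Let $A$ and $B$ be the vertex classes of $H$. Build a tree $R$ from a single edge $ab$ by adding, for each branch vertex $v$, a new path of length $k/2$. This path starts at $a$ if $v\in A$ and at $b$ if $v\in B$, and we call its other end $r_v$. For $u\ne v$, the distance between $r_u$ and $r_v$ is $k$ if $u$ and $v$ lie in the same class, and $k+1$ otherwise.

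Map $R$ to $G$ at random as follows. Send $a$ to a vertex chosen with probability proportional to its degree. Moving away from $a$, send each further vertex to a uniformly random neighbour of the image of its parent. Since the stationary random walk is reversible, the image of every path in $R$ is a stationary random walk. Let $\varphi(v)$ be the image of $r_v$.

Give every edge of $G$ its own colour. As $h^2\cdot17h^2/T<1$, Lemma~\ref{lem:open} provides an outcome in which, for all $u\neq v$, the pair $(\varphi(u),\varphi(v))$ is $k$-flexible if $u$ and $v$ lie in the same class and $(k+1)$-flexible otherwise. In particular, $\varphi$ is injective. A thread with both ends in one class has even length at least $k$, and any other thread has odd length at least $k+1$. Thus Lemma~\ref{lem:greedy} applies.
\end{proof}

We can now prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
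For odd $k$ the result follows from Theorem~\ref{thm:rainbow}, so let $k$ be even. Let $K$ be given by Corollary~\ref{cor:regular}. An $N$-vertex graph with at least $K^6T^5N^{1+1/k}$ edges has a subgraph $G$ with $\delta\ge(KT)^5n^{1/k}$ and $\Delta\le K\delta$.

Suppose first that $c_{k-1}\ge T\Delta c_{k-2}$. Then $k\ne2$, because $c_1\le\Delta c_0$. So $j=k-1$ is odd and at least three, and $H$ is $j$-long. Proposition~\ref{prop:theta}, applied to any proper edge-colouring of $G$, gives a copy of $H$.

Otherwise, Lemma~\ref{lem:ratio} shows that $c_i\le T\Delta c_{i-1}$ for all $1\le i\le k-1$. Hence~\eqref{eq:light} holds, and Proposition~\ref{prop:tree} gives a copy of $H$. Thus we may take $C_k=2^{50}K^6$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Theorem~\ref{thm:main} solves Problem~\ref{prob:main} for every $k\ge2$. Its rainbow version, Theorem~\ref{thm:rainbow}, carries a parity condition, which we expect to be unnecessary.

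\begin{conj}\label{conj:rainbow}
For every $k\ge2$, every bipartite $k$-long subdivision $H$ satisfies $\ex^*(n,H)=O(n^{1+1/k})$.
\end{conj}

The only obstacle is in Lemma~\ref{lem:open}: under a general proper colouring, the paths between two vertices might be disjoint and still share a colour. For paths of length two this causes no difficulty, so the conjecture is open only for even $k\ge4$.

\begin{prop}
Conjecture~\ref{conj:rainbow} holds for $k=2$.
\end{prop}

\begin{proof}
In a proper colouring every path $xvy$ is rainbow. If it uses a given colour, then $v$ is one of the at most two vertices joined to $x$ or to $y$ by an edge of that colour. In the proof of Lemma~\ref{lem:open}, replace each colour in $Z$ by these vertices. This gives a set $Z(x,y)$ with the same properties as before, so the lemma holds for every proper colouring when $k=2$. The proofs of Proposition~\ref{prop:tree} and Theorem~\ref{thm:main}, run with the given colouring, now produce a rainbow copy of $H$.
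\end{proof}

Finally, Janzer~\cite{JanzerLong} proved that the uniform subdivision of a simple graph with threads of even length $k$ has Tur\'an number $O(n^{1+1/k-\eps})$ for some $\eps>0$. We do not know whether such a saving holds for every bipartite $k$-long subdivision that contains no $C_{2k}$.

\end{document}
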